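\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\ann{\operatorname{ann}}

\begin{document}
\title[Wandering domains]{A short construction of coexisting simply and
multiply connected wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of Bergweiler's theorem that one entire
function $f$ can have simply connected as well as multiply connected
wandering domains, both lying in the fast escaping set $A(f)$.
Our function is a sum of rescaled iterates of the cubic $3w^2-2w^3$,
with every parameter just taken large enough. The only tools are the
maximum principle and the theorems of Montel and Vitali.
\end{abstract}
\maketitle

\section{Introduction and results} \label{intro}
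Let $f$ be an entire function, with iterates $f^n$. The points near which
$(f^n)$ is normal make up the {\em Fatou set} $F(f)$, and the remaining
points make up the {\em Julia set} $J(f)$. A component $U$ of $F(f)$ is a
{\em wandering domain} if no two of the sets $U,f(U),f^2(U),\dots$ lie in
the same component of $F(f)$. For polynomials this cannot happen, by
Sullivan's theorem~\cite{Sul85}. The first transcendental example, due to
Baker~\cite{Bak76}, is multiply connected; for simply connected ones see,
for instance, \cite{Bak84,EL87}. Rippon and Stallard~\cite{Rip05} asked
whether the two kinds can occur together, and Bergweiler~\cite{Ber11}
showed that they can.

\begin{thm} \label{thm1}
Some entire function $f$ has a multiply connected wandering domain $U$ as
well as a simply connected wandering domain~$V$.
\end{thm}

A second question in~\cite{Rip05} concerns the {\em fast escaping set}
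$A(f)$ of Bergweiler and Hinkkanen~\cite{Ber99}. Write
$M(r,f):=\max_{|z|=r}|f(z)|$ and fix $R>\min_{z\in J(f)}|z|$. Then
$z\in A(f)$ means that, for some $L\in\NN$,
\[
|f^n(z)|>M(R,f^{n-L})\quad\text{for all } n>L.
\]
The question was whether a simply connected wandering domain can lie in
$A(f)$. This too was answered in~\cite{Ber11}, by the same example.

\begin{thm} \label{thm2}
In Theorem~\ref{thm1} one can arrange that $U\cup V\subset A(f)$.
\end{thm}

The purpose of this note is to give a simpler proof of both theorems.
Bergweiler's proof adapts the quasiconformal surgery of Kisaka and
Shishikura~\cite{Kis08}. To show that $V$ is simply connected, he first
separates $V$ from the orbit of $U$ by studying roots of the iterates, and
then compares winding numbers with hyperbolic lengths. Later
Sixsmith~\cite[\S2]{Six12} outlined how a product $z\prod(1+z/a_k)^2$ gives
such an example without surgery. (His detailed proofs concern a more
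elaborate product, which has no multiply connected Fatou components.)
There simple connectivity comes from a theorem of Bergweiler, Rippon and
Stallard~\cite[Theorem~1.2]{BRS13}, by which the images of an open subset
of a multiply connected wandering domain eventually cover large annuli.

As in these two constructions, we produce a sequence of annuli, each mapped
into the next in the manner of~\cite{Bak76}, and between them a sequence of
disks, each mapped into the next. In \cite{Ber11} and \cite{Six12} the
disks are small neighbourhoods of critical points. The parameters must be
tuned so that each critical point lands on or very near the following one,
and the growth which this forces on them must then be estimated.

Our proof differs in two respects. First, we use high iterates of a
polynomial with attracting fixed points at $0$, $1$ and $\infty$. This
makes $f$ almost constant on disks of fixed relative size, and the
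constants may be any sufficiently large numbers. So there is no tuning and
no asymptotic calculation. Second, we divide the iterates of $f$ by zeros
of~$f$. The quotients omit $0$ and $1$, and Montel's theorem then yields
both the simple connectivity of $V$ and the wandering of $U$ and~$V$. No
result about multiply connected Fatou components is needed, nor any
approximation theorem.

Several ingredients are familiar. Building entire functions with prescribed
dynamics by successive approximation goes back to Eremenko and
Lyubich~\cite{EL87}. Iteration of $3w^2-2w^3$ is the classical way of
improving an approximate idempotent. The use of omitted values to compare
orbits within a Fatou component goes back to Baker
(cf.~\cite[Lemma~7]{Ber93}), and the fact that zeros cannot escape when
$f(0)=0$ is also exploited in~\cite{Six12}.

The two points above correspond to the two lemmas of \S\ref{lemmas}. We
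define $f$ in \S\ref{construction}, and we prove Theorems~\ref{thm1}
and~\ref{thm2} in \S\ref{proof1} and \S\ref{proof2}.

\section{Two lemmas} \label{lemmas}
The first lemma is the inductive step of the construction. A polynomial is
called real if its coefficients are real.

\begin{lemma} \label{step}
Let $P$ be a real polynomial with $P(0)=0$ and let $a,\varepsilon>0$. For
every sufficiently large $b>0$ there is a real polynomial $Q$ with $Q(0)=0$
such that
\begin{itemize}
\item[(a)] $|Q(z)-P(z)|<\varepsilon$ for $|z|\leq a/4$;
\item[(b)] $|Q(z)-b|<\varepsilon b$ for $|z-a|\leq a/4$;
\item[(c)] $|Q(z)|>3b$ for $|z|\geq 2a$, and $Q(2a)<-3b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p(w):=w^2(3-2w)$. For $|w|\leq 1/4$ we have $|p(w)|\leq 7|w|/8$, so
the iterates $p^m$ tend to $0$ uniformly on this disk. Since
$p(1-w)=1-p(w)$, they tend to $1$ uniformly for $|w-1|\leq 1/4$. For
$|w|\geq 2$ we have $|p(w)|\geq|w|^2$ and hence $|p^m(w)|\geq |w|^{2^m}$.
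If such a $w$ is real, then $w$ and $p(w)$ have opposite signs. Thus
$p^m(2)<0$ for odd~$m$.

Fix any $b$ so large that $|P(z)|<\varepsilon b/2$ for $|z-a|\leq a/4$,
and put
\[
Q(z):=P(z)+b\,p^m(z/a)
\]
with $m$ odd. Then $Q$ is real, $Q(0)=0$, and (a) and (b) hold for
large~$m$. Since $P$ is a polynomial, for large $m$ we also have
\[
b\,|p^m(z/a)|\geq b\,|z/a|^{2^m}>|P(z)|+3b
\quad\text{for all } |z|\geq 2a.
\]
Together with $p^m(2)<0$ this gives (c).
\end{proof}

The second lemma will carry information from the disks and annuli to the
Fatou components containing them.

\begin{lemma} \label{bounded}
Let $f$ be entire with $f(0)=0$, and let $W$ be a domain in which
$f^k\to\infty$. Let $(r_k)$ be a sequence of positive numbers such that $f$
has a zero in each interval $[r_k,2r_k]$. If the sequence $(f^k/r_k)$ is
bounded at one point of $W$, then it is locally uniformly bounded in~$W$.
\end{lemma}

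\begin{proof}
Let $x_k\in[r_k,2r_k]$ be a zero of~$f$. No orbit starting in $W$ reaches
the fixed point~$0$, so the functions $f^k/x_k$ omit $0$ and $1$ in~$W$.
By Montel's theorem they form a normal family. A normal family of
holomorphic functions in a domain which is bounded at one point is locally
uniformly bounded. As $1\leq x_k/r_k\leq 2$, the lemma follows.
\end{proof}

\section{Construction of $f$} \label{construction}
We define numbers $a_n>0$ and real polynomials $P_n$ vanishing at $0$,
starting from $a_1:=1$ and $P_0:=0$. Suppose that $n\geq 1$ and that $a_n$
and $P_{n-1}$ are known. Apply Lemma~\ref{step} with $P=P_{n-1}$, $a=a_n$
and $\varepsilon=8^{-n}$, taking for $b$ a number $a_{n+1}$ so large that
in addition
\begin{equation} \label{large}
a_{n+1}>8^n a_n
\quad\text{and}\quad
a_{n+1}/4>M(a_n/4,P_{n-1})+1.
\end{equation}
Let $P_n$ be the resulting polynomial~$Q$. By (a), and since $a_n$
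increases to $\infty$, the $P_n$ converge locally uniformly to an entire
function $f$, and for $n\geq 0$ we have
\begin{equation} \label{tail}
|f(z)-P_n(z)|\leq\sum_{j>n}8^{-j}<1
\quad\text{for } |z|\leq a_{n+1}/4.
\end{equation}

With $\ann(r,s):=\{z:r<|z|<s\}$ and $D(a,r):=\{z:|z-a|<r\}$ we put
\[
B_n:=\ann(2a_n,a_{n+1}/4)
\quad\text{and}\quad
D_n:=D(a_n,a_n/4).
\]
By \eqref{large} we have $2a_n<a_{n+1}/4$. So $B_n$ is not empty, and
\eqref{tail} applies on $B_n$, on $D_n$ and at $2a_n$. We claim that the
following hold for all $n\geq 1$:
\begin{itemize}
\item[(i)] $|f(z)|<a_{n+1}/4$ for $|z|\leq a_n/4$;
\item[(ii)] $f(B_n)\subset B_{n+1}$;
\item[(iii)] $|f(z)/a_{n+1}-1|<2\cdot 8^{-n}$ for $z\in D_n$, and hence
$f(D_n)\subset D_{n+1}$;
\item[(iv)] $f(0)=0$, and $f$ has a zero in $[a_n,2a_n]$.
\end{itemize}

Indeed, (i) follows from the second inequality in \eqref{large} and from
\eqref{tail} with $n-1$ in place of~$n$. If $z\in B_n$, then
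$|f(z)|>3a_{n+1}-1>2a_{n+1}$ by (c) and \eqref{tail}, while
$|f(z)|<a_{n+2}/4$ by~(i). This is (ii). If $z\in D_n$, then (b),
\eqref{tail} and \eqref{large} give
\[
|f(z)-a_{n+1}|<8^{-n}a_{n+1}+1<2\cdot 8^{-n}a_{n+1}\leq a_{n+1}/4,
\]
which is (iii). Finally, $f$ vanishes at $0$ and is real on the real axis,
because the $P_n$ have these properties. We have $f(a_n)>0$ by (iii), and
$f(2a_n)<0$ by (c) and \eqref{tail}. This proves (iv). Being nonconstant
with infinitely many zeros, $f$ is transcendental.

\section{Proof of Theorem 1: $f$ has wandering domains of both kinds}
\label{proof1}
By (ii) and (iii), $f^k\to\infty$ uniformly on $B_n$ and on $D_n$ as
$k\to\infty$. Hence there are components $U_n\supset B_n$ and
$V_n\supset D_n$ of $F(f)$, and by normality $f^k\to\infty$ throughout
these components. Moreover, $f(U_n)\subset U_{n+1}$ and
$f(V_n)\subset V_{n+1}$. In view of (iv), Lemma~\ref{bounded} applies to
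each $U_n$ and $V_n$, with $r_k=a_{j+k}$ for any fixed $j\geq 1$.

\medskip
{\em The $U_n$ are multiply connected.} The domain $U_n$ contains a circle
around~$0$, but it does not contain the fixed point~$0$.

\medskip
{\em The $V_n$ are simply connected.} Fix $n$ and consider the entire
functions
\[
h_k:=f^k/a_{n+k}.
\]
By (iii) we have $h_k\to 1$ in~$D_n$. Lemma~\ref{bounded} shows that
$(h_k)$ is locally uniformly bounded in $V_n$, and so $h_k\to 1$ locally
uniformly in $V_n$ by Vitali's theorem. Now let $\gamma$ be a Jordan curve
in~$V_n$. By the maximum principle, $h_k-1\to 0$ uniformly in the interior
of~$\gamma$. Thus $f^k=a_{n+k}h_k\to\infty$ uniformly there. So the
interior of $\gamma$ lies in $F(f)$, and hence in~$V_n$. As $\gamma$ was
arbitrary, $V_n$ is simply connected.

\medskip
{\em The $U_n$ and $V_n$ are wandering.} Let $(W_n,E_n)$ stand either for
$(U_n,B_n)$ for all $n$, or for $(V_n,D_n)$ for all~$n$. In both cases
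\[
f^k(E_n)\subset E_{n+k}\subset\ann(a_{n+k}/2,a_{n+k+1}).
\]
Fix~$n$. The sequence $(f^k/a_{n+k+1})_k$ is bounded on $E_n$ and thus, by
Lemma~\ref{bounded}, at every point of~$W_n$. But if $z\in E_l$ with
$l\geq n+2$, then \eqref{large} yields
\[
\frac{|f^k(z)|}{a_{n+k+1}}\geq\frac{a_{n+k+2}}{2a_{n+k+1}}\to\infty
\quad\text{as } k\to\infty.
\]
Hence $W_l\neq W_n$ for $l\geq n+2$. If we had $W_n=W_{n+1}$, then applying
$f$ would give $W_{n+1}=W_{n+2}$ and so $W_n=W_{n+2}$, which has just been
excluded. The $W_n$ are therefore pairwise distinct.

\medskip
Theorem~\ref{thm1} follows, with $U:=U_1$ and $V:=V_1$. \qed

\begin{rem}
A remark in~\cite{Ber11} points out that the multiply connected domains
constructed there are doubly connected. This is not part of either theorem,
and we do not determine the connectivity of our~$U_n$.
\end{rem}

\section{Proof of Theorem 2: $U$ and $V$ are in $A(f)$} \label{proof2}
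Let $W_n$ be as above and let $n\geq 1$. We have seen that
$U_{n+1}\neq U_n$. Also $V_{n+1}\neq U_n$, since only the first of these is
simply connected. In either case the connected set $W_{n+1}$ is disjoint
from the annulus~$B_n$. It contains $E_{n+1}$, so it lies in the unbounded
component of $\CC\setminus B_n$. Consequently
\[
|f^n(z)|\geq a_{n+1}/4 \quad\text{for } z\in U\cup V \text{ and } n\geq 1.
\]
Given $R>0$, choose $L\in\NN$ with $R\leq a_L/4$. Applying (i) repeatedly,
we obtain
\[
M(R,f^{n-L})<a_n/4<|f^n(z)|
\quad\text{for } z\in U\cup V \text{ and } n>L.
\]
Thus $U\cup V\subset A(f)$. \qed

\end{document}
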